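\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rl}{\underline{r}}
\newcommand{\ru}{\overline{r}}

\title{A short proof of concentration in a population\\
structured by age and a phenotypical trait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a renewal equation for individuals that age, compete, and pass
on a phenotypical trait without mutation. Nordmann, Perthame and Taing showed
that, on a long time scale, the population concentrates on the traits selected
by an effective fitness. We give a short, self-contained proof of their theorem.

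The density is the product of an age profile, a trait distribution and the
total population. The first two factors do not depend on the competition, and
the third is given by an explicit formula, so each limit can be computed
directly. No compactness or uniqueness argument is needed for the constrained
Hamilton-Jacobi equation. The proof also gives convergence at fixed times.
\end{abstract}

\noindent{\bf AMS Class. No:} 35B40, 35F21, 35Q92.

\section{Introduction}

In models of selection, the survival of the fittest appears as a singular
limit, in which a density structured by a trait converges to Dirac masses.
Such limits are commonly described by a constrained Hamilton-Jacobi equation
\cite{DJMP,PB}. Nordmann, Perthame and Taing \cite{NPT} obtained a result of
this kind for a population that is also structured by age. Their main theorem
concerns the limit $\eps\to0$ in the following model, where $t,x\ge0$ and
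$y\in\R^n$:
\begin{equation}\label{model}
\left\{\begin{aligned}
&\eps\D_t m_\eps+\D_x[A(x,y)m_\eps]+(\rho_\eps(t)+d(x,y))m_\eps=0,\\
&A(0,y)m_\eps(t,0,y)=\int_{\R_+}b(x,y)m_\eps(t,x,y)\,dx,\\
&\rho_\eps(t)=\int_{\R^n}\int_{\R_+}m_\eps(t,x,y)\,dx\,dy,
\qquad m_\eps(0,x,y)=m^0_\eps(x,y)>0.
\end{aligned}\right.
\end{equation}
Here $x$ is the age, $y$ the trait, $A$ the speed of aging, and $b$, $d$ the
birth and death rates. Competition acts through the total population
$\rho_\eps$. The parameter $\eps$ is the ratio of a lifetime to the time scale
of selection.

On the fast scale, the individuals with trait $y$ settle on an age profile
$Q(\cdot,y)$ and multiply at a rate $-\Lambda(y)$, the effective fitness. These
are defined by the eigenproblem
\begin{equation}\label{direct}
\D_x[AQ]+dQ=\Lambda(y)Q,\qquad
A(0,y)Q(0,y)=\int_{\R_+}bQ\,dx=1,\qquad Q>0,
\end{equation}
whose dual is
\begin{equation}\label{dual}
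A\D_x\Phi+[\Lambda(y)-d]\Phi=-b\,\Phi(0,y),\qquad \int_{\R_+}Q\Phi\,dx=1.
\end{equation}

The proof in \cite{NPT} starts from a factorization
$m_\eps=p_\eps e^{u_\eps/\eps}$. It bounds $\rho_\eps$ by a differential
inequality, bounds $p_\eps$ by a comparison principle, and proves that $p_\eps$
converges by the general relative entropy method \cite{MMP}. It then extracts a
weak limit of $\rho_\eps$, obtains the constraint $\sup_yu=0$ by contradiction,
and deduces that the limit is unique. The sequel \cite{NP} treats mutations by
means of viscosity solutions. It requires $1/A$ to be integrable on the support
of $b$, which is not the case here.

Our purpose is to reach the theorem by a more direct route. We keep the
factorization, and we observe that the bounds assumed on $b-d$ make
$\Phi(\cdot,y)$ comparable to a constant, uniformly in $y$. One $L^1$ estimate
for a scalar renewal equation then gives all that is needed on $p_\eps$. Next,
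Laplace's method locates the traits before anything is known about $\rho_\eps$.
Finally, the limit of $\rho_\eps$ is read from an explicit formula. The
comparison principle, the differential inequality, the extraction for
$\rho_\eps$, and the contradiction and uniqueness arguments all disappear.

The tools are classical. The reduction to a linear problem when competition
does not depend on age is that of separable models \cite{BI}; see \cite{Roget}
for its use with age and trait. Without age structure, explicit formulas and
Laplace's method are used in \cite[Chapter~2]{P} and \cite{LP}. Our $L^1$
estimate is a scalar form of the entropy argument for exponential decay in
\cite[Chapter~3]{P}; see also \cite{GP}, and \cite{Gabriel} for Doeblin's point
of view. The formulas for the eigenelements and for $\int_0^t\rho$, and the
derivation of the canonical equation, are those of \cite{NPT}. Everything we use
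from these works is proved below.

Section~\ref{sec:ass} lists the assumptions. In Section~\ref{sec:main} we state
and prove the theorem. The computation of the eigenelements and two examples
are given in the appendices.

\section{Assumptions}\label{sec:ass}

\noindent\textit{Regularity of the coefficients.}
The functions $A$, $b$, $d$ are continuous on $\R_+\times\R^n$, and
\begin{equation}\label{H1}
d\ge0,\qquad 0<A_0\le A\le A_\infty,\qquad 0<\rl\le b-d\le\ru .
\end{equation}

\noindent\textit{Conditions on the initial data.}
We assume that
\begin{equation}\label{H2}
m^0_\eps(x,y)=p^0_\eps(x,y)e^{u^0_\eps(y)/\eps},\qquad
0<\underline\rho^0\le\rho_\eps(0)\le\overline\rho^0 .
\end{equation}
There is a Lipschitz function $u^0\le0$, vanishing at exactly one point
$\bar y^0$, such that
\begin{equation}\label{H3}
\sigma_\eps:=\sup_y|u^0_\eps-u^0|\to0,\qquad
e^{u^0_\eps/\eps}\rightharpoonup\delta_{\bar y^0}.
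\end{equation}
There is a positive function $\gamma^0(y)$ such that
\begin{equation}\label{H4}
\omega_\eps:=\sup_y\int_{\R_+}|p^0_\eps-\gamma^0Q|\,\Phi\,dx\to0 .
\end{equation}

These are assumptions of \cite{NPT}. Regularity in $y$ is tacit there
($\Lambda$ is asserted to be $\mathcal C^1$), and we only need continuity. We do
not use their assumptions that $d\to\infty$ as $x\to\infty$ and that
$p^0_\eps/Q$ lies between two functions of $y$.

\medskip
\noindent\textit{Some notations.} We set
\[
r(y)=-\Lambda(y),\qquad q(y)=\int_{\R_+}Q(x,y)\,dx,\qquad
\kappa=\ru/\rl,\qquad \beta=\rl^2/\ru .
\]
Weak convergence of measures is tested against bounded continuous functions,
which vanish for large $t$ when time is one of the variables. A solution of
\eqref{model} is a nonnegative function, with $\rho_\eps$ locally bounded, that
satisfies the equation along characteristics for each $y$, with a birth flux
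locally integrable in time.

We fix $\eps_0$ such that $e^{u^0_{\eps_0}/\eps_0}$ is integrable and
$\sigma_\eps,\omega_\eps\le1$ for $\eps\le\eps_0$, and we only consider
$\eps\le\eps_0$. Then $e^{u^0/\eps_0}$ is integrable. Since $u^0$ is Lipschitz,
it follows that
\begin{equation}\label{coercive}
u^0(y)\to-\infty\quad\text{as }|y|\to\infty .
\end{equation}

\section{Case without mutations}\label{sec:main}

As in \cite{NPT}, we define $u_\eps$ and $p_\eps$ by
\begin{equation}\label{fact}
u_\eps(t,y)=u^0_\eps(y)-t\Lambda(y)-\int_0^t\rho_\eps,\qquad
m_\eps=p_\eps\,e^{u_\eps/\eps}.
\end{equation}
The following result is Theorem~3.1 of \cite{NPT}, with convergence at fixed
times added in (i) and (v).

\begin{thm}\label{main}
Assume \eqref{H1}--\eqref{H4}, and let $m_\eps$ solve \eqref{model}. The
following holds as $\eps\to0$.
\begin{enumerate}[label=(\roman*)]
\item $\rho_\eps$ is uniformly bounded and converges to a function $\rho$ at all
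but countably many times, hence in $L^\infty(0,\infty)$ weak-$\star$.
\item $\int_{\R_+}|p_\eps-\gamma^0Q|\,\Phi\,dx\to0$, uniformly in $t\ge0$ and
$y\in\R^n$.
\item $u_\eps$ converges locally uniformly to a continuous solution $u$ of
\[
\D_tu=-\Lambda(y)-\rho(t),\qquad \max_yu(t,y)=0,\qquad u(0,\cdot)=u^0 .
\]
\item Up to extraction, $m_\eps$ converges weakly to a measure $\mu$. Every
such limit is supported in $\{u(t,y)=0\}$.
\item Let $u^0$ and $-\Lambda$ be strictly concave in an open convex set
$\Omega\ni\bar y^0$. There is $T^*>0$, with $T^*=\infty$ if $\Omega$ contains
$\{\Lambda\le\Lambda(\bar y^0)\}$, such that for each $t\in(0,T^*)$ the function
$u(t,\cdot)$ has a single zero $\bar y(t)$ and
\begin{equation}\label{dirac}
m_\eps(t,\cdot,\cdot)\rightharpoonup
\rho(t)\frac{Q(x,y)}{\|Q(\cdot,y)\|_{L^1}}\,\delta_{y=\bar y(t)},
\qquad \rho(t)=-\Lambda(\bar y(t)).
\end{equation}
If $u^0$ and $\Lambda$ are $\mathcal C^2$ in $\Omega$ and $\nabla^2_yu$ is
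invertible there, then $\bar y$ is $\mathcal C^1$ and solves the canonical
equation
\begin{equation}\label{canonical}
\dot{\bar y}(t)=\big(\nabla_y^2u(t,\bar y(t))\big)^{-1}\nabla\Lambda(\bar y(t)),
\qquad \bar y(0)=\bar y^0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
The extraction in (iv) appears in the proof in \cite{NPT}, though not in the
statement, and it cannot be removed (Appendix~\ref{app:ex}). Since $\Lambda$ is
bounded, $-\Lambda$ cannot be strictly concave on all of $\R^n$. We have
therefore localized (v), as is done in \cite[Theorem~3.7]{NPT}, where strict
concavity is also understood to make the Hessian invertible.
\end{rmk}

We set $P_\eps(t,y)=\int_{\R_+}p_\eps\,dx$ and write
\begin{equation}\label{three}
m_\eps=\frac{p_\eps}{P_\eps}\cdot\pi_\eps\cdot\rho_\eps,\qquad
\pi_\eps(t,y):=\frac{P_\eps(t,y)\,e^{(u^0_\eps(y)+tr(y))/\eps}}
{\int_{\R^n}P_\eps(t,z)\,e^{(u^0_\eps(z)+tr(z))/\eps}\,dz}.
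\end{equation}
The proof consists in passing to the limit in these three factors, from left to
right.

\subsection{The eigenproblem}

\begin{prop}\label{eigen}
Assume \eqref{H1}. For each $y$, problems \eqref{direct}--\eqref{dual} have a
unique solution. The function $r$ is continuous with values in $[\rl,\ru]$, and
\[
Q=\frac SA,\qquad \Phi=\Phi(0,y)\frac WS,\qquad\text{where}\quad
S=e^{-\int_0^x\frac{d+r}{A}},\quad W=\int_x^\infty bQ .
\]
The map $y\mapsto Q(\cdot,y)$ is continuous into $L^1(\R_+)$, and
\begin{equation}\label{key}
q\le1/\rl,\qquad \kappa^{-1}\le q\,\Phi\le\kappa,\qquad bS\ge\beta W .
\end{equation}
\end{prop}

The proof is a direct integration and is given in Appendix~\ref{app:eigen}.

\subsection{Concentration}

\subsubsection{Convergence of $p_\eps$}

\begin{prop}\label{relax}
Let $\gamma_\eps(y)=\int_{\R_+}p^0_\eps\Phi\,dx$. For all $t\ge0$ and
$y\in\R^n$, we have $\int_{\R_+}p_\eps\Phi\,dx=\gamma_\eps$ and
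\begin{equation}\label{decay}
\int_{\R_+}|p_\eps-\gamma_\eps Q|\,\Phi\,dx\le
e^{-\beta t/\eps}\int_{\R_+}|p^0_\eps-\gamma_\eps Q|\,\Phi\,dx .
\end{equation}
\end{prop}

\begin{proof}
Fix $y$ and take $a=\int_0^xdx'/A$ as the age variable. Regard $W$ and $k:=bS$
as functions of $a$, extended by zero for $a<0$. Then $W(0)=1$, $W'=-k$ for
$a>0$, and
\[
bQ\,dx=k\,da,\qquad Q\Phi\,dx=\Phi(0,y)\,W\,da .
\]
For $f\in L^1_{loc}(\R)$ with $(W*|f|)(0)<\infty$, the function $W*f$ is
absolutely continuous on bounded subintervals of $[0,\infty)$, and
\begin{equation}\label{ident}
(W*f)'=f-k*f .
\end{equation}
To see this, integrate $W(s-\tau)=W(\tau_-)-\int_{\tau_+}^sk(s'-\tau)\,ds'$
against $f(\tau)$ over $\tau<s$, where $\tau_\pm=\max(\pm\tau,0)$, and use
Fubini's theorem.

By \eqref{fact}, $p_\eps$ solves $\eps\D_tp+\D_x[Ap]+(d+r)p=0$, and so does $Q$.
Their ratio is constant along characteristics, so $p_\eps=Q\,h(t/\eps-a)$ for
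some function $h$. The boundary condition says that $h=k*h$ on $(0,\infty)$. By
\eqref{ident}, $\int p_\eps\Phi\,dx=\Phi(0,y)(W*h)(t/\eps)$ is constant in time.

Thus $g=h-\gamma_\eps$ satisfies $W*g=0$ and $g=k*g$ on $(0,\infty)$, so that
$g=(k-\beta W)*g$. This kernel is nonnegative by \eqref{key}. Hence
$|g|\le(k-\beta W)*|g|$, and \eqref{ident} gives
\[
(W*|g|)'=|g|-k*|g|\le-\beta\,W*|g| .
\]
Integrating this inequality yields \eqref{decay}.
\end{proof}

By \eqref{H4} we have $|\gamma_\eps-\gamma^0|\le\omega_\eps$, and the last
integral in \eqref{decay} is at most $2\omega_\eps$. Therefore
$\int|p_\eps-\gamma^0Q|\Phi\,dx\le3\omega_\eps$, which proves (ii).

The same integral is also at most $2\gamma_\eps$. Removing the weight $\Phi$ by
means of \eqref{key}, we obtain
\begin{equation}\label{Pbounds}
\kappa^{-1}\le\frac{P_\eps}{q\gamma_\eps}\le\kappa,\qquad
\int_{\R_+}\Big|\frac{p_\eps}{q\gamma_\eps}-\frac Qq\Big|\,dx
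\le2\kappa\,e^{-\beta t/\eps}.
\end{equation}
Consequently, uniformly in $y$ and in $t\ge t_0>0$,
\begin{equation}\label{profile}
\frac{P_\eps}{q\gamma_\eps}\to1,\qquad
\frac{p_\eps}{P_\eps}\to\frac Qq\quad\text{in }L^1(\R_+).
\end{equation}

\subsubsection{Convergence of the trait distribution}

We define the limits directly from the data:
\begin{gather*}
R(t)=\max_y\,[u^0(y)+tr(y)],\qquad u(t,y)=u^0(y)+tr(y)-R(t),\\
K_t=\{y:u(t,y)=0\},\qquad \rho(t)=\max_{K_t}r .
\end{gather*}
By \eqref{coercive}, $K_t$ is nonempty and compact. The function $R$ is convex
and Lipschitz, with $R(0)=0$, and $R(t')\ge R(t)+(t'-t)r(y)$ for $y\in K_t$.
Hence $r=R'(t)$ on $K_t$ at every $t>0$ where $R$ is differentiable. It follows
that
\begin{equation}\label{envelope}
r\text{ is constant on }K_t\text{ for all but countably many }t,\qquad
R(t)=\int_0^t\rho .
\end{equation}

\begin{lem}\label{laplace}
Fix $t\ge0$. If $E$ is closed and disjoint from $K_t$, then
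$\int_E\pi_\eps(t,y)\,dy\to0$. Consequently $\int\psi\,\pi_\eps(t,y)\,dy\to c$
for every bounded continuous $\psi$ that equals a constant $c$ on $K_t$.
\end{lem}

\begin{proof}
Write $u=u(t,\cdot)$. By \eqref{coercive}, $u\le-2\alpha$ on $E$ for some
$\alpha>0$. Thus $e^{u/\eps}\le e^{u/\eps_0}e^{-2\alpha(1/\eps-1/\eps_0)}$ on
$E$. In the denominator of $\pi_\eps$ we keep only the nonempty open set
$\{u>-\alpha\}$. With \eqref{Pbounds}, this gives
\[
\int_E\pi_\eps\,dy\le\kappa^2e^{2\alpha/\eps_0}\,e^{(2\sigma_\eps-\alpha)/\eps}\,
\frac{\int_{\R^n}q\gamma_\eps\,e^{u/\eps_0}\,dy}
{\int_{\{u>-\alpha\}}q\gamma_\eps\,dy}.
\]
The denominator stays away from zero by Fatou's lemma, since
$\gamma_\eps\to\gamma^0>0$. For the numerator, note that $u-u^0_{\eps_0}$ is
bounded and that
\[
q\gamma_\eps\le q(\gamma_{\eps_0}+2)\le\kappa P_{\eps_0}(0,\cdot)+2/\rl .
\]
So the numerator is at most
$C\big(\rho_{\eps_0}(0)+\int e^{u^0_{\eps_0}/\eps_0}\big)$, with $C$ independent
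of $\eps$. As $\sigma_\eps\to0$, the first claim follows. For the second, take
$E=\{|\psi-c|\ge\eta\}$ with $\eta>0$ arbitrary.
\end{proof}

\subsubsection{Convergence of $\rho_\eps$ and $u_\eps$}

\begin{prop}\label{total}
We have $\rho_\eps\le\kappa^2\max(\overline\rho^0,\ru)$. Moreover
$\rho_\eps(t)\to\rho(t)$ at every $t>0$ such that $r$ is constant on $K_t$.
\end{prop}

\begin{proof}
Let $N_\eps(t)$ be the denominator of $\pi_\eps$ in \eqref{three}. By
\eqref{fact}, $N_\eps(t)=\rho_\eps(t)\exp(\frac1\eps\int_0^t\rho_\eps)$. Thus
$N_\eps/\eps$ is the derivative of this exponential, and
\[
\frac{N_\eps(t)}{\rho_\eps(t)}=1+\frac1\eps\int_0^tN_\eps .
\]
Fix $t$ and divide by $N_\eps(t)$. Since $N_\eps(0)=\rho_\eps(0)$, we find
\begin{equation}\label{explicit}
\frac1{\rho_\eps(t)}=\frac{G_\eps(t/\eps)}{\rho_\eps(0)}
+\int_0^{t/\eps}G_\eps(s)\,ds,
\end{equation}
where
\[
G_\eps(s):=\frac{N_\eps(t-\eps s)}{N_\eps(t)}
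=\int_{\R^n}\frac{P_\eps(t-\eps s,y)}{P_\eps(t,y)}\,e^{-sr(y)}\,
\pi_\eps(t,y)\,dy .
\]
By \eqref{Pbounds}, $\kappa^{-2}e^{-\ru s}\le G_\eps(s)\le\kappa^2e^{-\rl s}$.
The lower bound shows that $\kappa^2/\rho_\eps(t)$ is at least a convex
combination of $1/\overline\rho^0$ and $1/\ru$, which is the first claim.

Now let $t>0$ and $r=\rho(t)$ on $K_t$. For fixed $s$, \eqref{profile} and
Lemma~\ref{laplace} give $G_\eps(s)\to e^{-s\rho(t)}$. By the upper bound on
$G_\eps$, the first term on the right of \eqref{explicit} tends to zero, and the
second tends to $\int_0^\infty e^{-s\rho(t)}ds=1/\rho(t)$ by dominated
convergence.
\end{proof}

Together with \eqref{envelope}, this proves (i). It also shows that
$u=u^0-t\Lambda-\int_0^t\rho$, while $\max_yu=0$ holds by definition. On
$[0,T]\times\R^n$ we then have
\[
|u_\eps-u|\le\sigma_\eps+\int_0^T|\rho_\eps-\rho|\to0,
\]
which proves (iii).

\subsection{Properties of concentration points}

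For $t>0$ and $y\in K_t$ we have $u^0(y)+tr(y)\ge tr(\bar y^0)$. Therefore
\begin{equation}\label{where}
K_t\subset\{u^0\ge-t\ru\}\cap\{r\ge r(\bar y^0)\}.
\end{equation}

\begin{proof}[Proof of (iv)]
Fix $T>0$. By \eqref{where} and \eqref{coercive}, some open ball $B$ contains
$K_t$ for all $t\le T$. On $B$ we have $Q/q\le Ce^{-\rl x/A_\infty}$. By
\eqref{three}, \eqref{profile}, Lemma~\ref{laplace} and the bound on
$\rho_\eps$,
\[
\limsup_{\eps\to0}\int_0^T\!\!\iint_{\{x>X\}\cup\{y\notin B\}}m_\eps
\le C'e^{-\rl X/A_\infty}\qquad\text{for all }X>0 .
\]
So along any sequence $\eps\to0$ the measures $m_\eps$ are bounded and tight on
bounded time intervals, and a subsequence converges weakly. Lemma~\ref{laplace}
with $\psi=\min(1,|u(t,\cdot)|)$ and dominated convergence in $t$ give
$\int_0^T\iint\min(1,|u|)\,m_\eps\to0$. Hence every limit is supported in
$\{u=0\}$.
\end{proof}

\begin{proof}[Proof of (v)]
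By \eqref{coercive} and the uniqueness of $\bar y^0$, we have
$\sup_{\R^n\setminus\Omega}u^0<0$. Thus \eqref{where} gives $K_t\subset\Omega$
for $t$ less than some $T^*>0$, and for all $t$ if
$\Omega\supset\{\Lambda\le\Lambda(\bar y^0)\}$. For such $t>0$, strict concavity
makes $K_t$ a single point $\bar y(t)$. Proposition~\ref{total} then gives
$\rho_\eps(t)\to\rho(t)=r(\bar y(t))$.

Let $\varphi(x,y)$ be bounded and continuous. By Proposition~\ref{eigen}, so is
$\psi(y)=q(y)^{-1}\int\varphi\,Q\,dx$. From \eqref{three}, \eqref{profile} and
Lemma~\ref{laplace},
\[
\iint\varphi\,m_\eps(t)\,dx\,dy
=\rho_\eps(t)\int\psi\,\pi_\eps(t,y)\,dy+o(1)\to\rho(t)\,\psi(\bar y(t)).
\]
This is \eqref{dirac}. By dominated convergence, it also holds weakly in
$(t,x,y)$ for $t<T^*$.

In the $\mathcal C^2$ case, $\bar y(t)$ is the only solution in $\Omega$ of
$\nabla u^0(y)-t\nabla\Lambda(y)=0$. The differential in $y$ of the left-hand
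side is $\nabla_y^2u$. The implicit function theorem shows that $\bar y$ is
$\mathcal C^1$ and gives \eqref{canonical}.
\end{proof}

\section{Conclusion}

In model \eqref{model}, competition only multiplies the solution of a linear
problem by a function of time. The selected traits can therefore be found
first, and the total population afterwards. The constraint $\max_yu=0$ then
reduces to the envelope formula \eqref{envelope}. Our treatment of the linear
problem relies on the traits being uncoupled. We have not considered the
separate Hamilton-Jacobi approximation for mutations in \cite[Section~4]{NPT},
for which we refer to that paper and to \cite{NP}.

\section{Appendices}

\subsection{Proof of Proposition~\ref{eigen}}\label{app:eigen}

Let $S_\lambda=\exp(-\int_0^x(d+\lambda)/A)$. Problem \eqref{direct} means that
$Q=S_r/A$ and $F(y,r)=1$, where $F(y,\lambda)=\int_0^\infty bS_\lambda/A$. Since
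$F$ is strictly decreasing in $\lambda$ where it is finite, there is at most one
solution. For $\lambda>0$ we have $S_\lambda\le e^{-\lambda x/A_\infty}$, hence
\begin{equation}\label{prim}
\int_x^\infty(d+\lambda)\frac{S_\lambda}A=S_\lambda(x),\qquad
F(y,\lambda)-1=\int_0^\infty(b-d-\lambda)\frac{S_\lambda}A .
\end{equation}
The last integral is continuous in $(y,\lambda)$ by dominated convergence. It is
nonnegative at $\lambda=\rl$ and nonpositive at $\lambda=\ru$. So the root
$r(y)\in[\rl,\ru]$ exists, and it is continuous by uniqueness. Dominated
convergence also gives the continuity of $Q$ into $L^1$, and \eqref{prim} at
$x=0$ gives $rq\le1$.

The dual equation reads $\D_x(S\Phi)=-\Phi(0,y)\,bQ$. As $W(0)=1$, this means
$S\Phi=\Phi(0,y)W$. By \eqref{H1}, $\rl(d+r)\le rb\le\ru(d+r)$. Multiplying by
$Q$ and integrating over $(x,\infty)$ with \eqref{prim}, we get
\[
\rl\,S\le rW\le\ru\,S .
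\]
In particular $\int Q\Phi=1$ determines $\Phi(0,y)>0$, and
$\Phi(x,y)\le\kappa\,\Phi(x',y)$ for all $x,x'$. Integrating this inequality
against $Q$ in either variable gives $\kappa^{-1}\le q\Phi\le\kappa$. Finally,
$bS\ge\rl S\ge\beta W$.\qed

\subsection{Two examples}\label{app:ex}

These examples are not used in the proof. They justify our reading of the
statement in \cite{NPT}. In both, $n=1$, $A=1$, $d=1+x$ and $b=d+r(y)$ with
$1\le r\le2$. Then $-\Lambda=r$, and $q$ lies between two positive constants.
The function $p^0_\eps(\cdot,y)$ will be a multiple of $Q(\cdot,y)$, so that
$p_\eps=p^0_\eps$ at all times.

\medskip
\noindent\textit{The extraction in (iv) is necessary.} Take $r=2-e^{-y^2}$,
$p^0_\eps=Q$ and
\[
u^0_\eps=-|y|+\eps\sin(1/\eps)\tanh y-c_\eps,
\]
where $c_\eps\to0$ is chosen so that $\int e^{u^0_\eps/\eps}=1$. All the
assumptions hold, and
\[
m_\eps(t,x,y)=e^{2\sin(1/\eps)\tanh y}\,m_\eps(t,x,-y).
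\]
Limits along $\sin(1/\eps)=0$ are even in $y$. Limits along $\sin(1/\eps)=1$ are
not, because $\rho>0$ and $0\notin K_t$ for $t\ge2$.

\medskip
\noindent\textit{Compactly supported test functions do not suffice in
\eqref{H3}.} Take $r$ smooth, equal to $1$ for $y\le2$ and to $2$ for $y\ge3$.
Let
\[
u^0_\eps=-\min(|y|,1)-\eps\ln(2\eps),\qquad
p^0_\eps=\big(e^{-|y|}+\eps\mathbf 1_{[3,\,3+e^{1/\eps}]}(y)\big)\,Q/q .
\]
Then $e^{u^0_\eps/\eps}\to\delta_0$ against compactly supported functions, and
the other assumptions hold. However,
$\frac12e^{2t/\eps}\le N_\eps(t)\le Ce^{2t/\eps}$, so
$\int_0^t\rho_\eps\to2t$. The limit of $u_\eps$ is $-\min(|y|,1)+t(r-2)$, whose
supremum is negative for $t>0$. Thus (iii) fails.

\end{document}
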